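# Stochastic areas on all Riemannian symmetric spaces, and sharp asymptotics for quaternionic areas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baudoin, Demni and Wang proved central limit theorems for the quaternionic stochastic area on $\mathbb HP^n$ and $\mathbb HH^n$. We determine the long-time limit of the full Lie-algebra-valued stochastic area on every irreducible simply connected Riemannian symmetric space. The limit is a randomly rotated Brownian motion, a Brownian motion, or a 1-stable process, according to an explicit root criterion. Among compact quaternion-Kähler symmetric spaces, the quaternionic area is asymptotically Gaussian only on $\mathbb HP^n$, and is asymptotically Cauchy on all the others. On $\mathbb HP^n$ and $\mathbb HH^n$ we also compute the density of the area with relative error $O(1/t)$, uniformly on all of $\mathbb R^3$.

## 1. Introduction and results

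### 1.1 Previous work

Let $\mathbf q_t\in\mathbb R^3$ be the quaternionic stochastic area of Brownian motion. Baudoin, Demni and Wang [1] proved that
$$\mathbf q_t/\sqrt t\Rightarrow \mathcal N(0,I_3)\ \text{ on }\mathbb HH^n,\qquad \mathbf q_t/\sqrt t\Rightarrow \mathcal N(0,2nI_3)\ \text{ on }\mathbb HP^n. \tag{1}$$
They also expressed the densities as signed series of integrals.

For the scalar Kähler area, Baudoin and Wang [2] had found a Cauchy limit on $\mathbb CP^n$ and a Gaussian limit on $\mathbb CH^n$. Complex Grassmannians and their duals are treated in [3, 4]. The most general result I know on symmetric spaces is due to Baudoin and Reber [5]. It is a central limit theorem, with an exact characteristic function, for the Kähler area on all Hermitian symmetric spaces of non-compact type.

There are also results for octonionic fibrations [3] and for flag manifolds [6, 7, 8]. Those settings lie outside this paper.

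This paper improves (1) in two directions.

* **Generality.** Theorem 1 treats all irreducible simply connected symmetric spaces and all components of the area jointly, at the level of processes. It contains (1) and the limit theorems for Kähler areas in [2–5]. Theorem 2 specializes it to all quaternion-Kähler symmetric spaces.
* **Precision.** Theorem 3 replaces (1) by a local asymptotic formula valid at every spatial scale. It gives precise large deviations and the exact order of convergence in total variation.

To my knowledge, these results are new apart from the special cases just listed.

### 1.2 The area process

Let $M=G/K$ be an irreducible simply connected Riemannian symmetric space of compact or non-compact type. Here $G$ is the identity component of the isometry group, $o=eK$, and $\mathfrak g=\mathfrak k\oplus\mathfrak p$. The metric on $\mathfrak p$ is $\pm c_0$ times the Killing form, with $c_0>0$. We give $\mathfrak k$ the inner product $-c_0$ times the Killing form, and write $dk$ for the Haar probability measure of $K$.

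Off the cut locus of $o$, each point is $x=e^Y\cdot o$ for a unique shortest $Y\in\mathfrak p$. Put $s(x)=e^Y$ and define the **area form**
$$\zeta=-(s^{-1}ds)_{\mathfrak k}=\tfrac12[Y,dY]+O(|Y|^3).$$
Let $X$ be Brownian motion on $M$, with generator $\frac12\Delta$ and $X_0=o$. It never meets the cut locus (see §2). Its **stochastic area** is the Stratonovich integral
$$S_t=\int_{X[0,t]}\zeta\ \in\ \mathfrak k .$$
As in [1], the area drives the fibre motion: the horizontal lift of $X$ to $G$ is $s(X_t)\Theta_t$, where $d\Theta=(\circ\, dS)\,\Theta$.

Fix a maximal abelian subspace $\mathfrak a\subset\mathfrak p$ and an open Weyl chamber $\mathfrak a^+$. Let $\Sigma^+$ be the set of positive restricted roots, $m_\alpha$ their multiplicities, and $\delta$ the highest one. Let $\mathfrak m$ be the centralizer of $\mathfrak a$ in $\mathfrak k$. There are orthogonal decompositions
$$\mathfrak k=\mathfrak m\oplus\bigoplus_{\alpha\in\Sigma^+}\mathfrak k_\alpha,\qquad \mathfrak p=\mathfrak a\oplus\bigoplus_{\alpha\in\Sigma^+}\mathfrak p_\alpha,\qquad \dim\mathfrak k_\alpha=\dim\mathfrak p_\alpha=m_\alpha .$$
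Write $P_\alpha$ for the projection onto $\mathfrak k_\alpha$. In compact type, put
$$\mathcal C=\{H\in\mathfrak a^+:\delta(H)<\pi\},\qquad F=\{H\in\mathfrak a^+:\delta(H)=\pi\},\qquad J=\prod_{\alpha\in\Sigma^+}\sin^{m_\alpha}\alpha .$$
Let $d\sigma$ denote Euclidean measure on hyperplanes of $\mathfrak a$ (counting measure in rank one).

**Theorem 1.** Let $T\to\infty$.

1. Suppose $M$ is of non-compact type. Then, in $C([0,\infty),\mathfrak k)$,
$$(S_{Tt}/\sqrt T)_{t\ge0}\Rightarrow(\mathrm{Ad}(U)W_t)_{t\geq 0}.$$
Here $W$ is a standard Brownian motion in $\mathfrak m^\perp\subset\mathfrak k$, and $U$ is an independent Haar element of $K$. The limit is Gaussian if and only if $\mathfrak m=0$.

2. Suppose $M$ is of compact type and $m_\delta\ge2$. Then $(S_{Tt}/\sqrt T)_{t\ge0}$ converges in law in $C([0,\infty),\mathfrak k)$ to a Brownian motion with covariance form
$$\xi\mapsto\sum_{\alpha\in\Sigma^+}\frac{\int_{\mathcal C}\tan^2(\alpha/2)\,J\,dH}{\int_{\mathcal C}J\,dH}\int_K|P_\alpha \mathrm{Ad}(k^{-1})\xi|^2\,dk<\infty .$$

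3. Suppose $M$ is of compact type and $m_\delta=1$. Let $Z_\delta$ be a unit vector of $\mathfrak k_\delta$, and put $J_*=\prod_{\alpha\ne\delta}\sin^{m_\alpha}\alpha$. Then the finite-dimensional distributions of $(S_{Tt}/T)_{t\ge0}$ converge to those of the symmetric 1-stable Lévy process with characteristic function $e^{-t\psi(\xi)}$, where
$$\psi(\xi)=\kappa\int_K|\langle\xi,\mathrm{Ad}(k)Z_\delta\rangle|\,dk,\qquad \kappa=\frac{\int_FJ_*\,d\sigma}{\int_{\mathcal C}J\,dH}.$$
If $M$ is Hermitian, then $\kappa=\frac14|\delta|\dim M$.

By the tables in [9, Ch. X], case 2 consists of the spheres of dimension at least 3, the quaternionic Grassmannians, $\mathbb OP^2$, $SU(2n)/Sp(n)$, $E_6/F_4$, and the compact simple groups. All other compact spaces fall under case 3.

### 1.3 Quaternion-Kähler symmetric spaces

The compact quaternion-Kähler symmetric spaces, or Wolf spaces [10], are $\mathbb HP^n$, $\mathrm{Gr}_2(\mathbb C^{n+2})$ for $n\ge2$, $\widetilde{\mathrm{Gr}}_4(\mathbb R^{n+4})$ for $n\ge3$, and five exceptional spaces. Each has a non-compact dual.

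In all of them, $\mathfrak k$ has an ideal $\mathfrak{sp}(1)=\operatorname{Im}\mathbb H$ that defines the quaternionic structure. Let $E_1,E_2,E_3$ be its basis $i,j,k$. We scale the metric so that $|E_a|^2=1/2$, which is the scaling of [1] on $\mathbb HP^n$ and $\mathbb HH^n$.

Define $\mathbf q_t\in\mathbb R^3$ as the coordinates, in this basis, of the $\mathfrak{sp}(1)$-component of $S_t$. On $\mathbb HP^n$ and $\mathbb HH^n$ this is the process of [1] up to sign (see §5).

**Theorem 2.** As $t\to\infty$, the following limits hold in distribution.

| Space | Scaling | Limit |
|---|---|---|
| $\mathbb HP^n$ | $\mathbf q_t/\sqrt t$ | $\mathcal N(0,2nI_3)$, as in [1] |
| every other compact Wolf space | $\mathbf q_t/t$ | isotropic Cauchy law, with characteristic function $\exp(-\kappa\lvert\lambda\rvert/\sqrt8)$ |
| $\mathbb HH^n$ | $\mathbf q_t/\sqrt t$ | $\mathcal N(0,I_3)$, as in [1] |
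| $SU(2,n)/S(U(2)\times U(n))$, $n\ge2$ | $\mathbf q_t/\sqrt t$ | a uniformly rotated $\mathcal N(0,\operatorname{diag}(1,2,2))$ vector, which is not Gaussian |
| every other non-compact dual | $\mathbf q_t/\sqrt t$ | $\mathcal N(0,2I_3)$ |

For $\mathrm{Gr}_2(\mathbb C^{n+2})$ one has $\kappa/\sqrt8=n$.

### 1.4 Sharp asymptotics on $\mathbb HH^n$ and $\mathbb HP^n$

For $\theta,\nu\ge0$ define the positive functions
$$\Psi(\theta)=\frac{\Gamma\big(2n+\frac{1+\sqrt{1-\theta^2}}2\big)\,\Gamma\big(2n+\frac{1-\sqrt{1-\theta^2}}2\big)}{\Gamma(2n)\Gamma(2n+1)},\qquad \Phi(\nu)=\prod_{k=1}^{2n}\frac{2(\nu+k)}{\nu+2k+1}.$$
The square root is imaginary when $\theta>1$.

**Theorem 3.** Let $p_t$ be the density of $\mathbf q_t$. The following formulas hold for all $t\ge1$ and **all** $v\in\mathbb R^3$, with implied constants depending only on $n$.

On $\mathbb HH^n$,
$$p_t(tv)=\frac{\Psi(|v|)}{(2\pi t)^{3/2}}\,e^{-t|v|^2/2}\,\big(1+O(1/t)\big). \tag{2}$$

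On $\mathbb HP^n$, with $\omega=\sqrt{4n^2+|v|^2}$,
$$p_t(tv)=\frac{2n\,\Phi(2n/\omega)}{(2\pi t)^{3/2}\,\omega^{5/2}}\,e^{-t(\omega-2n)}\,\big(1+O(1/t)\big). \tag{3}$$

Moreover, both limits in (1) hold in total variation, and the distance is of exact order $1/t$ as $t\to\infty$.

Taking $v=x/\sqrt t$ gives the local limit theorem. Taking $v$ fixed gives precise large deviations, with rate functions $|v|^2/2$ and $\sqrt{4n^2+|v|^2}-2n$.

## 2. The area form in polar coordinates

Let $L$ be the centralizer of $\mathfrak a$ in $K$. In non-compact type put $\mathcal C=\mathfrak a^+$. We use the following standard facts; see [9], in particular Ch. VII, and [11].

* The map $(kL,H)\mapsto ke^H\cdot o$ is a diffeomorphism from $K/L\times\mathcal C$ onto a dense open set $M'$.
* The set $M'$ is disjoint from the cut locus of $o$, and $s(ke^H\cdot o)=ke^Hk^{-1}$ on it.
* The complement of $M'$ is covered by finitely many smooth images of manifolds of dimension at most $\dim M-2$.

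The last fact shows that $M\setminus M'$ has $\sigma$-finite Hausdorff measure in codimension two, so it is polar. Thus, almost surely, $X_t\in M'$ for all $t>0$.

We write the formulas in compact type, and identify functions on $M'$ with right-$L$-invariant functions on $K\times\mathcal C$. Choose orthonormal bases $Z_{\alpha j}$ of $\mathfrak k_\alpha$ and $Y_{\alpha j}$ of $\mathfrak p_\alpha$ such that
$$[Z_{\alpha j},H]=\alpha(H)Y_{\alpha j},\qquad [H,Y_{\alpha j}]=\alpha(H)Z_{\alpha j}\qquad(H\in\mathfrak a).$$
Regard $Z_{\alpha j}$ also as a left-invariant vector field on $K$. In the $\mathfrak a$-directions, $s^{-1}ds=\mathrm{Ad}(k)\,dH\in\mathfrak p$. In the other directions,
$$(s^{-1}ds)(Z_{\alpha j})=\mathrm{Ad}(k)(e^{-\operatorname{ad}H}-1)Z_{\alpha j}=\mathrm{Ad}(k)\big((\cos\alpha-1)Z_{\alpha j}+\sin\alpha\;Y_{\alpha j}\big).$$

The $\mathfrak p$-part of $s^{-1}ds$ is an isometry on each tangent space. Hence the vectors $Z_{\alpha j}/\sin\alpha$ are orthonormal and orthogonal to the $\mathfrak a$-directions. The volume is proportional to $J\,dk\,dH$, and
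$$\Delta f=J^{-1}\operatorname{div}_H(J\nabla_Hf)+\Delta_Kf,\qquad \Delta_K=\sum_{\alpha,j}\frac{Z_{\alpha j}^2}{\sin^2\alpha}.$$

Fix $\xi\in\mathfrak k$ and put $b_{\alpha j}(k)=\langle\xi,\mathrm{Ad}(k)Z_{\alpha j}\rangle$. The vector field dual to $\langle\xi,\zeta\rangle$ and its squared length are
$$V=\sum_{\alpha,j}\frac{\tan(\alpha/2)}{\sin\alpha}\,b_{\alpha j}Z_{\alpha j},\qquad Q=\sum_\alpha\tan^2(\alpha/2)\,|P_\alpha\mathrm{Ad}(k^{-1})\xi|^2. \tag{4}$$
In non-compact type the same computation applies, with $\sinh\alpha$ in place of $\sin\alpha$ and $-\tanh(\alpha/2)$ in place of $\tan(\alpha/2)$.

Since $[Z_{\alpha j},Z_{\alpha j}]=0$, we have
$$Z_{\alpha j}b_{\alpha j}=0. \tag{5}$$
Left-invariant fields preserve $dk$, so $\operatorname{div}V=0$ on $M'$. By continuity this holds everywhere off the cut locus.

The Brownian line integral of a one-form has drift equal to half its divergence [12]. Therefore $N_t=\langle\xi,S_t\rangle$ is a continuous local martingale, and for smooth $f$,
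$$d\langle N\rangle_t=Q(X_t)\,dt,\qquad d\langle N,f(X)\rangle_t=Vf(X_t)\,dt. \tag{6}$$

## 3. Proof of Theorem 1, parts 1 and 2

**Part 1.** Write $X_t=k_te^{H_t}\cdot o$. A classical theorem of Malliavin and Malliavin (see [13]) states that, almost surely, $\alpha(H_t)\to\infty$ for every $\alpha\in\Sigma^+$ and $k_tL$ converges in $K/L$. The limit $UL$ is uniform, because the law of $X$ is $K$-invariant.

Let $P$ be the projection onto $\mathfrak m^\perp$. By (4),
$$Q\le|\xi|^2,\qquad Q(X_t)\to|P\,\mathrm{Ad}(U^{-1})\xi|^2\quad\text{a.s.}$$
The bound on $Q$, the Burkholder–Davis–Gundy inequality and Kolmogorov's criterion give tightness.

To identify the limit, let $\xi(\cdot)$ be a compactly supported $\mathfrak k$-valued step function, and set
$$N^T_t=T^{-1/2}\int_0^t\langle\xi(u/T),dS_u\rangle .$$
The total brackets $\langle N^T\rangle_\infty$ are uniformly bounded. They converge almost surely to
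$$w=\int_0^\infty|P\,\mathrm{Ad}(U^{-1})\xi(u)|^2du.$$

The martingales $\mathcal E^T=\exp(iN^T+\frac12\langle N^T\rangle)$ are uniformly bounded, and $\mathcal E^T_t\to1$ for each fixed $t$. Hence $\mathbb E[\mathcal E_\infty^T\Xi]\to\mathbb E\,\Xi$ for every bounded $\mathcal F_t$-measurable $\Xi$. By $L^1$ approximation, the same holds for every bounded $\mathcal F_\infty$-measurable $\Xi$. Taking $\Xi=e^{-w/2}$ gives
$$\mathbb Ee^{iN^T_\infty}=\mathbb E\big[\mathcal E^T_\infty e^{-\langle N^T\rangle_\infty/2}\big]\to\mathbb Ee^{-w/2}.$$
These are the finite-dimensional characteristic functions of $\mathrm{Ad}(U)W$.

A mixture of centred real Gaussians is Gaussian only if its variance is constant, as one sees from the fourth moment. So the limit is Gaussian exactly when $P$ commutes with $\mathrm{Ad}(K)$, that is, when $\mathfrak m$ is $\mathrm{Ad}(K)$-invariant. In that case $\mathfrak m$ centralizes $\mathrm{Ad}(K)\mathfrak a=\mathfrak p$. The isotropy representation is faithful, so $\mathfrak m=0$. ∎

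**Part 2.** From now on, let $\mu$ be the normalized volume of the compact space $M$, and put $\tau=\tan(\delta/2)$.

On $\mathcal C$ we have $0<\alpha\le\delta<\pi$, so $Q\le|\xi|^2\tau^2$. If $m_\delta\ge2$, then $\tau^2J\le\tau^2\sin^2\delta\le4$, and so $Q\in L^1(\mu)$.

The variable $\langle N\rangle_1$ is finite and $X_1$ has a density. The ergodic theorem therefore gives $\langle N\rangle_{Tt}/T\to t\int Q\,d\mu$ almost surely. Polarization gives the convergence of all covariations. The martingale functional central limit theorem [14, Thm. 7.1.4] completes the proof. ∎

## 4. The stable case

Assume $m_\delta=1$. The form $\zeta$ then has a pole along a set of codimension two. Cauchy limits are classical for windings around such sets [15, 16]. Here, however, $\zeta$ is not closed, its residue varies, and the cut locus is in general singular.

By (6) and Itô's formula, for $f\in C^\infty(M')$ the process $e^{i\varepsilon N_t}f(X_t)$, $t>0$, has drift $e^{i\varepsilon N_t}\mathcal L_\varepsilon f(X_t)$, where
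$$\mathcal L_\varepsilon=\tfrac12\Delta+i\varepsilon V-\tfrac12\varepsilon^2Q.$$
Yor's method, used in [1–5], relies on an exact eigenfunction of such an operator. We construct an approximate one instead, in the spirit of the perturbed test function method of Kurtz and of Papanicolaou, Stroock and Varadhan.

**Lemma 4.** For every $\eta_0>0$ there are functions $f_\varepsilon\in C^\infty(M')$, $0<\varepsilon\le1$, that are uniformly bounded, converge pointwise to $1$ as $\varepsilon\to0$, and satisfy
$$\limsup_{\varepsilon\to0}\big\|\varepsilon^{-1}\mathcal L_\varepsilon f_\varepsilon+\psi(\xi)f_\varepsilon\big\|_{L^1(\mu)}\le\eta_0 .$$

*Proof.* Identify $\mathfrak a$ with its dual, and put
$$b(k)=\langle\xi,\mathrm{Ad}(k)Z_\delta\rangle,\qquad \mathbf n=\delta/|\delta|,\qquad \ell=\frac2{|\delta|}\log\cos(\delta/2)\le0.$$
Then $\nabla\ell=-\tau\mathbf n$. Let $\Lambda$ be the measure $J_*\,dk\,d\sigma/\int_{\mathcal C}J$ on $K\times F$. It has mass $\kappa$, and $\psi(\xi)=\Lambda(|b|)$.

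*Step 1: integrability.* We have $\tau J\le2$, and $\ell^2$ is Lebesgue integrable on $\mathcal C$. For $\alpha\ne\delta$,
$$J\tan^2(\alpha/2)\le\sin\alpha\,\sin\delta\,\tan^2(\alpha/2)\le4\,\frac{\cos(\delta/2)}{\cos(\alpha/2)}\le4 .$$
Therefore
$$(1+\tau)(1+\ell^2)\in L^1(\mu),\qquad Q-b^2\tau^2\in L^1(\mu). \tag{7}$$

*Step 2: a smoothed residue.* Take $0<\eta\le1$ and $\chi\in C_c^\infty(\mathfrak a^+)$ with $0\le\chi\le1$. Put
$$c(k,H)=\chi(H)\sqrt{b(k)^2+\eta^2}+1-\chi(H)\ \ge\ \eta .$$
The group $L$ acts on the line $\mathfrak k_\delta$ by $\pm1$, so $c$ is a smooth function on $M'$. It is also smooth on $K\times\mathfrak a$.

By (5), $Z_\delta c=0$. The other angular derivatives of $c$ are supported in $\operatorname{supp}\chi$. On $\operatorname{supp}\chi\cap\overline{\mathcal C}$, every positive root $\alpha\ne\delta$ stays in a compact subset of $(0,\pi)$. Consequently,
$$|\nabla c|,\quad Vc,\quad \Delta_Kc\quad\text{are bounded on }M'. \tag{8}$$

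*Step 3: the flux through $F$.* We have
$$J\nabla_H(c\ell)=-2cJ_*\sin^2(\delta/2)\,\mathbf n+\ell J\nabla_Hc .$$
This field extends continuously to $\overline{\mathcal C}$. It equals $-2cJ_*\mathbf n$ on $F$ and vanishes on the other facets. Its divergence is $O(1+|\ell|)$.

The remaining term $\ell\Delta_Kc$ of $\Delta(c\ell)$ is integrable by (8), and its integral over $K$ is zero. Thus $\Delta(c\ell)\in L^1(\mu)$, and the divergence theorem gives
$$\int_{M'}\tfrac12\Delta(c\ell)\,d\mu=-\Lambda(c).$$

Smooth functions of mean zero on $M$ are Laplacians of smooth functions, and they are dense in the mean-zero subspace of $L^1(\mu)$. So there is a real $h\in C^\infty(M)$ such that $\phi=c\ell+h$ satisfies
$$\|\tfrac12\Delta\phi+\Lambda(c)\|_{L^1(\mu)}\le\eta. \tag{9}$$
Put $f_\varepsilon=e^{\varepsilon\phi}$. Then $0<f_\varepsilon\le e^{\varepsilon\|h\|_\infty}$, and $f_\varepsilon\to1$ pointwise.

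*Step 4: the error.* Direct differentiation gives
$$\varepsilon^{-1}\mathcal L_\varepsilon f_\varepsilon=f_\varepsilon\Big[\tfrac12\Delta\phi+\tfrac\varepsilon2(|\nabla\phi|^2-Q)+i\varepsilon V\phi\Big].$$
By (8), together with $V\ell=0$ and $|V|\le|\xi|\tau$,
$$\nabla\phi=-c\tau\mathbf n+O(1+|\ell|),\qquad V\phi=O(|\ell|+\tau).$$
In view of (7), there is $\rho\in L^1(\mu)$, independent of $\varepsilon$, such that
$$\varepsilon^{-1}\mathcal L_\varepsilon f_\varepsilon=f_\varepsilon\Big[\tfrac12\Delta\phi+\tfrac\varepsilon2(c^2-b^2)\tau^2+\varepsilon\rho\Big]. \tag{10}$$

To estimate the middle term, slice $\mathcal C$ by the function $u=-\varepsilon\ell$, whose gradient has length $\varepsilon\tau$. For each $k\in K$,
$$\frac\varepsilon2\int_{\mathcal C}|c^2-b^2|\,\tau^2e^{\varepsilon c\ell}J\,dH=\int_0^\infty\!\!\int_{\mathcal C\cap\{\ell=-u/\varepsilon\}}|c^2-b^2|\,e^{-cu}\sin^2(\delta/2)\,J_*\,d\sigma\,du .$$
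For fixed $u>0$, the slice is a homothetic copy of $F$ and tends to $F$ as $\varepsilon\to0$. The inner integral is at most $Ce^{-\eta u}$, uniformly in $k$ and $\varepsilon$. Dominated convergence gives
$$\frac\varepsilon2\int|c^2-b^2|\,\tau^2e^{\varepsilon c\ell}\,d\mu\to\Lambda\big(|c^2-b^2|/c\big).$$

By (9) and (10), the limsup in the lemma is at most
$$\eta+|\Lambda(c)-\Lambda(|b|)|+\Lambda\big(|c^2-b^2|/c\big).$$
Keep $\eta$ fixed and let $\chi\uparrow1$ on $\mathfrak a^+$. Then $c\to\sqrt{b^2+\eta^2}$ on $K\times F$, and this bound tends to a number at most $(1+2\kappa)\eta$. Choosing first $\eta$ and then $\chi$ proves the lemma. ∎

**Proof of Theorem 1, part 3.** Write $\psi=\psi(\xi)$ and $\varepsilon=1/T$. By induction on the number of increments, it suffices to prove the following. If $0\le t_0<t_1$, and $\Xi_T$ is $\mathcal F_{Tt_0}$-measurable with $|\Xi_T|\le1$, then
$$\mathbb E\big[\Xi_T\,e^{i\varepsilon(N_{Tt_1}-N_{Tt_0})}\big]-e^{-(t_1-t_0)\psi}\,\mathbb E\,\Xi_T\to0. \tag{11}$$

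Put $u_0=\max(1,Tt_0)$. For $u\ge1$, the density of $X_u$ with respect to $\mu$ is bounded by a constant $C_0$. On $[u_0,Tt_1]$ consider the bounded process
$$\mathcal M_u=e^{\varepsilon\psi(u-u_0)+i\varepsilon(N_u-N_{u_0})}f_\varepsilon(X_u).$$
The expected total variation of its drift is at most
$$C_0t_1e^{t_1\psi}\,\|\varepsilon^{-1}\mathcal L_\varepsilon f_\varepsilon+\psi f_\varepsilon\|_{L^1(\mu)}.$$
Its local martingale part is thus dominated by an integrable variable, and is a true martingale. Lemma 4 gives
$$\limsup_{T\to\infty}\big|\mathbb E[\Xi_T(\mathcal M_{Tt_1}-\mathcal M_{u_0})]\big|\le C_0t_1e^{t_1\psi}\eta_0 .$$

We may replace $f_\varepsilon$ by $1$ at both endpoints, since $\mathbb E|f_\varepsilon(X_u)-1|\le C_0\|f_\varepsilon-1\|_{L^1(\mu)}\to0$. When $t_0=0$ we also use $\varepsilon N_1\to0$. As $\eta_0$ is arbitrary, (11) follows.

Finally, suppose $M$ is Hermitian of rank $l$. Its positive restricted roots are $2r_j$, $r_i\pm r_j$ for $i<j$, and possibly $r_j$. Their multiplicities are $1$, $m'$ and $m''\ge0$ respectively. The ratio $\kappa/|\delta|$ is scale invariant, so we may take the $r_j$ to be orthonormal coordinates. Then $\delta=2r_1$ and $|\delta|=2$.

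Let $\mathbf t=(\tan r_1,\dots,\tan r_l)$. Using $\sin(r_i-r_j)\sin(r_i+r_j)=\sin^2r_i-\sin^2r_j$, we find
$$J^{-1}\operatorname{div}(J\mathbf t)=\sum_j\big(\sec^2r_j+2\cot 2r_j\tan r_j+m''\big)+m'l(l-1)=2l+m''l+m'l(l-1)=\dim M.$$
The smooth field $J\mathbf t$ has normal component $2J_*$ on $F$ and vanishes on the other facets. The divergence theorem gives $2\kappa=\dim M$, that is, $\kappa=\frac14|\delta|\dim M$. ∎

**Example (Kähler area).** Let $M$ be compact Hermitian, and let $E$ be the central element of $\mathfrak k$ that acts on $\mathfrak p$ as the complex structure. Up to sign, $\langle E,\zeta\rangle$ is a primitive of the Kähler form. The polysphere theorem gives $[E,\mathbf n]=\pm Y_\delta$, so
$$|\delta|\langle E,Z_\delta\rangle=\langle E,[\mathbf n,Y_\delta]\rangle=\pm1.$$
Hence on every irreducible compact Hermitian symmetric space, $\langle E,S_t\rangle/t$ converges to the Cauchy law of scale $\frac14\dim M$.

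## 5. Proof of Theorem 2

For $\lambda\in\mathbb R^3$ put $\xi_\lambda=2\sum_a\lambda_aE_a$. Then $\lambda\cdot\mathbf q_t=\langle\xi_\lambda,S_t\rangle$ and $|\xi_\lambda|^2=2|\lambda|^2$. Let $\Pi:\mathfrak k\to\mathfrak{sp}(1)$ be the projection. It is a Lie algebra homomorphism, and $K$ acts on $\mathfrak{sp}(1)$ through all of $SO(3)$.

**The spaces $\mathbb HP^n$ and $\mathbb HH^n$.** On $\mathbb HP^n$, take $\mathfrak g=\mathfrak{sp}(n+1)$ with inner product $\frac12\operatorname{Re}\operatorname{tr}(AB^*)$, and let $\mathfrak{sp}(1)$ be the last diagonal entry. In inhomogeneous coordinates, the last column of $s$ is $u=(\bar w,1)^{\mathsf T}/\sqrt{1+|w|^2}$. Thus
$$\Pi\zeta=-u^*du=\frac12\sum_j\frac{dw_j\,\bar w_j-w_j\,d\bar w_j}{1+|w|^2},$$
which is the form of [1]. On $\mathbb HH^n$ the same computation gives the form of [1] with the opposite sign. The sign does not affect the law of the area.

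In both cases $\mathfrak m$ contains the elements $\operatorname{diag}(q,0,\dots,0,q)$ with $q\in\operatorname{Im}\mathbb H$, and $\mathfrak k_\delta$ consists of the elements $\operatorname{diag}(q,0,\dots,0,-q)$. So $\xi_\lambda$ has one component in $\mathfrak m$ and one in $\mathfrak k_\delta$, each of squared norm $|\lambda|^2$. The mean of $\tan^2r$ for the weight $\sin^{4n-1}r\cos^3r$ is $2n$. Theorem 1 therefore gives (1).

**The other compact spaces.** We recall Wolf's description [10]. Let $\beta$ be the highest root of the compact simple algebra $\mathfrak g$, for a maximal torus contained in $\mathfrak k$. Then $\mathfrak{sp}(1)$ is the root subalgebra of $\beta$. The space $\mathfrak p_{\mathbb C}$ is the sum of the root spaces of the roots $\gamma$ with $\langle\gamma,\beta^\vee\rangle=\pm1$.

The case $\mathfrak g=\mathfrak{sp}(n+1)$ gives $\mathbb HP^n$. In every other irreducible root system there is a long root $\gamma$ at angle $\pi/3$ with $\beta$. Its root subalgebra is
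$$\mathfrak s=\mathbb RT_\gamma\oplus(\mathfrak s\cap\mathfrak p)\cong\mathfrak{su}(2),\qquad T_\gamma=i\gamma^\vee\in\mathfrak k,\qquad |T_\gamma|^2=\tfrac12 .$$

Since $\gamma$ is long, the largest eigenvalue of $-(\operatorname{ad}T_\gamma)^2$ on $\mathfrak g$ is $4$, with eigenspace $\mathfrak s\cap T_\gamma^\perp$. Take $H\in\mathfrak s\cap\mathfrak p$ with $|H|=|T_\gamma|$. It is conjugate to $T_\gamma$ under $\exp\mathfrak s$. So $-(\operatorname{ad}H)^2$ also has largest eigenvalue $4$, with eigenspace $\mathfrak s\cap H^\perp$.

Choose $\mathfrak a$ and the chamber so that $H\in\overline{\mathfrak a^+}$. Then $\delta(H)=2$, and $\mathfrak k_\delta\oplus\mathfrak p_\delta$ lies in the plane $\mathfrak s\cap H^\perp$. Therefore $\mathfrak k_\delta=\mathbb RT_\gamma$, and
$$m_\delta=1,\qquad |\Pi Z_\delta|=\cos(\pi/3)=\tfrac12. \tag{12}$$

A coordinate of a uniform point of $S^2$ has mean absolute value $1/2$. Hence
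$$\psi(\xi_\lambda)=\kappa\cdot\sqrt2|\lambda|\cdot\tfrac12\cdot\tfrac12=\kappa|\lambda|/\sqrt8 .$$

The bracket $[Y_\delta,Z_\delta]$ is a multiple of $H$ and is dual to $\delta$. So $|\delta|=2/|H|=\sqrt8$. For the Hermitian space $\mathrm{Gr}_2(\mathbb C^{n+2})$, which has dimension $4n$, this gives $\kappa/\sqrt8=n$.

**The dual of $\mathrm{Gr}_2(\mathbb C^{n+2})$.** Here $\mathfrak{sp}(1)$ is the upper-left $\mathfrak{su}(2)$. The algebra $\mathfrak m$ consists of the traceless matrices $\operatorname{diag}(ix,iy,ix,iy,A)$ with $A\in\mathfrak u(n-2)$.

The off-diagonal elements $E_2,E_3$ are orthogonal to $\mathfrak m$. The projection of $E_1=\operatorname{diag}(i,-i,0,\dots,0)$ on $\mathfrak m$ is $\frac12\operatorname{diag}(i,-i,i,-i,0,\dots,0)$, which has half its squared norm. Thus $|P\xi_\lambda|^2=\lambda_1^2+2\lambda_2^2+2\lambda_3^2$, and part 1 of Theorem 1 gives the stated mixture. Its conditional variances are not constant, so it is not Gaussian.

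**The remaining duals.** It suffices to show $\Pi\mathfrak m=0$, since then $|P\,\mathrm{Ad}(k^{-1})\xi_\lambda|^2=2|\lambda|^2$ for all $k$. Dual spaces have the same $\mathfrak k$, $\mathfrak m$ and $\mathfrak k_\alpha$, so (12) is available.

For $G_2$ the real form is split, so $\mathfrak m=0$. In all other cases the restricted root system is $B_3$, $D_4$, $B_4$ or $F_4$ [9, Ch. X]. It therefore has at least six positive long roots $\alpha$. These are Weyl conjugate to $\delta$. By (12), each such $\mathfrak k_\alpha$ is spanned by a unit vector $Z_\alpha$ with $|\Pi Z_\alpha|=1/2$.

Let $A\in\mathfrak m$. It acts skew-symmetrically on the line $\mathfrak k_\alpha$, so $[A,Z_\alpha]=0$ and $[\Pi A,\Pi Z_\alpha]=0$. If $\Pi A\neq0$, then every $\Pi Z_\alpha$ is parallel to $e=\Pi A/|\Pi A|$. Bessel's inequality gives
$$1\ge\sum_\alpha\langle e,Z_\alpha\rangle^2\ge6/4,$$
a contradiction. ∎

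## 6. Proof of Theorem 3

Throughout this section $t\ge1$, and constants depend only on $n$.

### 6.1 The hyperbolic space

We use the skew-product representation of [1, §3.2]. The radial process $r_t$ has generator $\frac12(\partial_r^2+B(r)\partial_r)$, where $B=(4n-1)\coth r+3\tanh r$. Conditionally on $r$, the vector $\mathbf q_t$ has law $\mathcal N(0,A_tI_3)$, where
$$A_t=\int_0^ty_s\,ds,\qquad y_s=\tanh^2r_s .$$
Put $D_t=t-A_t=\int_0^t\cosh^{-2}r_s\,ds$.

*Step 1: moments.* Itô's formula gives
$$dy=4n(1-y)\,dt+2\sqrt y\,(1-y)\,dW$$
for a real Brownian motion $W$. Hence $\mathbb E_rD_\infty\le1/(4n)$ for every starting point $r$. By the Markov property, $\mathbb ED_\infty^k\le k!\,(4n)^{-k}$ for all $k$.

Next,
$$A_1=\int_0^1(1-s)\,dy_s=2n-4n\int_0^1(1-s)y_s\,ds+\mathcal M_1,$$
where $\mathcal M$ is a martingale with $\langle\mathcal M\rangle_1\le4A_1$. If $A_1\le\epsilon\le1/5$, then $\mathcal M_1\le-n$. The exponential martingale inequality gives $\mathbb P(A_1\le\epsilon)\le e^{-n^2/(8\epsilon)}$. In particular $\mathbb EA_1^{-3}<\infty$.

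*Step 2: a Laplace transform estimate, uniform in the parameter.* Put $\Psi_t(\theta)=\mathbb Ee^{-\theta^2D_t/2}$. We claim that, for all $\theta\ge0$,
$$1\le\frac{\Psi_t(\theta)}{\Psi(\theta)}\le\exp\Big(\frac1{e^{t/8}-1}\Big). \tag{13}$$

We may assume $\theta>0$. Let
$$\mathsf F(y)={}_2F_1\Big(\tfrac{-1+\sqrt{1-\theta^2}}2,\tfrac{-1-\sqrt{1-\theta^2}}2;2n;y\Big).$$
This function solves $y(1-y)\mathsf F''+2n\mathsf F'=\frac{\theta^2}4\mathsf F$. Its Taylor coefficients are positive, because $k^2-k+\theta^2/4>0$ for all integers $k\ge0$. Gauss's summation formula gives $\mathsf F(1)=1/\Psi(\theta)$.

So $h(r)=\Psi(\theta)\mathsf F(\tanh^2r)$ increases from $\Psi(\theta)$ to $1$, and
$$h''+Bh'=z^2h,\qquad z(r)=\theta/\cosh r.$$
In particular, $h(r_t)e^{-\theta^2D_t/2}$ is a bounded martingale with mean $\Psi(\theta)$.

The function $u=h'/h$ satisfies $u(0)=0$ and $u'=z^2-u^2-Bu$. At a first point where $u=z$, we would have $u'=-Bz<z'$. At a first point where $u=z^2$, we would have $u'\le(1-B)z^2<(z^2)'$. Both are impossible, so $u\le\min(z,z^2)$.

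Since $z(r+s)\le z(r)/\cosh s$, it follows that
$$\log\frac1{h(r)}=\int_r^\infty u\le\min\Big(\frac\pi2z(r),\,z(r)^2\Big).$$
Hence
$$\log\frac1h+\log^2\frac1h\le4z^2. \tag{14}$$

For any $s\ge0$, let $\widetilde{\mathbb P}_s$ be the probability with density $h(r_s)e^{-\theta^2D_s/2}/\Psi(\theta)$. Put
$$w(s)=\Psi_s(\theta)/\Psi(\theta)=\widetilde{\mathbb E}_s[1/h(r_s)]\ge1.$$
The function $\varphi(x)=x(\log x+\log^2x)$ is convex on $[1,\infty)$. Differentiating $\Psi_s$, and then using (14) and Jensen's inequality, we obtain
$$w'(s)=-\widetilde{\mathbb E}_s\Big[\frac{z^2}{2h}(r_s)\Big]\le-\frac18\,\widetilde{\mathbb E}_s\,\varphi\big(1/h(r_s)\big)\le-\frac18\varphi(w(s)).$$
Thus $e^{s/8}\log w/(1+\log w)$ is non-increasing. It is at most $1$ at $s=0$, which proves (13).

*Step 3: the density.* Let $\theta=|v|$, $D=D_t$ and $s=1-D/t=A_t/t$. Let $\widehat{\mathbb P}$ be the probability with density $e^{-\theta^2D/2}/\Psi_t(\theta)$. Then
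$$p_t(tv)=\mathbb E\frac{e^{-t^2\theta^2/(2A_t)}}{(2\pi A_t)^{3/2}}=\frac{e^{-t\theta^2/2}}{(2\pi t)^{3/2}}\,\Psi_t(\theta)\,\widehat{\mathbb E}\,\mathcal G,\qquad \mathcal G=s^{-3/2}\exp\Big(-\frac{\theta^2D^2}{2ts}\Big).$$
By (13), it remains to show that $\widehat{\mathbb E}|\mathcal G-1|\le C/t$ uniformly in $\theta$. On $\{D\le t/2\}$ we have
$$|\mathcal G-1|\le C(D+\theta^2D^2)/t. \tag{15}$$

Suppose first that $\theta\ge2$. Stirling's formula gives $\Psi(\theta)\asymp(1+\theta)^{4n}e^{-\pi\theta/2}$ on $[0,\infty)$. Together with (13), this yields
$$\widehat{\mathbb E}e^{\theta D/2}\le\widehat{\mathbb E}e^{(\theta-1/2)D}=\frac{\Psi_t(\theta-1)}{\Psi_t(\theta)}\le C.$$
So the right side of (15) has $\widehat{\mathbb P}$-mean $O(1/t)$, and $\widehat{\mathbb P}(D>t/2)=O(1/t)$. On $\{D>t/2\}$ we have $\mathcal G\le s^{-3/2}e^{-1/(2s)}\le C$. This gives the required bound.

Suppose now that $\theta\le2$. Then $\widehat{\mathbb P}\le C\,\mathbb P$, and Step 1 controls (15). Also $\mathcal G\le(t/A_1)^{3/2}$ and $t/A_1\ge1$, so
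$$\widehat{\mathbb E}\big[|\mathcal G-1|;\,D>t/2\big]\le Ct^{3/2}\,(\mathbb EA_1^{-3})^{1/2}\,\mathbb P(D_\infty>t/2)^{1/2}=O(1/t).$$
This proves (2). ∎

### 6.2 The projective space

Put $T=2nt$ and $\nu=\sqrt{1+|\lambda|^2}$. After cancelling Gamma factors, the expansion of the characteristic function in [1, §4.4] reads
$$\mathbb Ee^{i\lambda\cdot\mathbf q_t}=e^{T}\sum_{j\ge0}(-1)^j\frac{(2n)_j}{j!}\,e^{-2j(j+2n)t}\,c_j(\nu)\,e^{-(T+2jt)\nu}, \tag{16}$$
where
$$c_j(\nu)=2^{2n}\,\frac{(\nu-1)(\nu+1)(\nu+2j+2n)\prod_{k=1}^{2n-1}(\nu+j+k)}{\prod_{k=0}^{2n+1}(\nu+2j+2k-1)}.$$
For $j=0$ this simplifies to $c_0=\Phi$.

Each $c_j$ is $2^{2n}$ times a product of at most $2n+2$ factors $(\nu+p)/(\nu+q)$ with $q\ge1$ and $|p|\le Cq$. For $\nu\ge0$, such a factor is the Laplace transform of the unit mass at $0$ plus $(p-q)e^{-qu}du$. Taking convolutions, we get signed measures $\mathsf m_j$ on $[0,\infty)$ with
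$$c_j(\nu)=\int e^{-\nu u}\,\mathsf m_j(du),\qquad \sup_j\int(1+u)^3\,|\mathsf m_j|(du)<\infty. \tag{17}$$

Let $\mathsf K_2$ and $\mathsf K_3$ be the Macdonald functions. As recalled in [1, §4.4], $e^{-s\nu}$ is the Fourier transform of
$$k_s(x)=\frac s{2\pi^2}\frac{\mathsf K_2(R_s)}{R_s^2},\qquad R_s=\sqrt{s^2+|x|^2}.$$
Therefore
$$p_t(x)=e^T\sum_{j\ge0}(-1)^j\frac{(2n)_j}{j!}\,e^{-2j(j+2n)t}\int k_{T+2jt+u}(x)\,\mathsf m_j(du), \tag{18}$$
with convergence both in $L^1$ and uniformly.

The function $\mathsf K_2(R)/R^2$ is decreasing, so $k_{s'}\le(s'/s)k_s$ for $s'\ge s$. By (17), the terms with $j\ge1$ in (18) contribute $O(e^{-2t})\,e^Tk_T(x)$, uniformly in $x$.

For the term $j=0$, we use $\mathsf K_3(R)/\mathsf K_2(R)=1+O(1/R)$ for $R\ge1$. For $s\ge T$, uniformly in $x$,
$$\partial_s\log k_s=\frac1s-\frac s{R_s}\frac{\mathsf K_3(R_s)}{\mathsf K_2(R_s)}=-\frac s{R_s}+O(1/T),\qquad 0\le\partial_s\frac s{R_s}\le\frac1T.$$
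Hence $\log(k_{T+u}/k_T)=-uT/R_T+O((u+u^2)/T)$. Since also $k_{T+u}/k_T\le1+u$, we obtain
$$\Big|\frac{k_{T+u}(x)}{k_T(x)}-e^{-uT/R_T}\Big|\le\frac{C(1+u)^3}T .$$
Integrating against $\mathsf m_0$ gives
$$p_t(x)=e^Tk_T(x)\big(\Phi(T/R_T)+O(1/t)\big).$$
The function $\Phi$ is bounded below on $[0,1]$, so this error is a relative one.

For $x=tv$ we have $R_T=t\omega\ge2nt$. Substituting $\mathsf K_2(R)=\sqrt{\pi/(2R)}\,e^{-R}(1+O(1/R))$ proves (3). ∎

### 6.3 Total variation

Let $g_t$ be the density of $\mathcal N(0,tI_3)$ in the hyperbolic case, and of $\mathcal N(0,2ntI_3)$ in the projective case.

The functions $\Psi(|v|)$ and $(2n/\omega)^{5/2}\Phi(2n/\omega)$ are positive, and they equal $1+O(|v|^2)$ near $0$. Also $\omega-2n\le|v|^2/(4n)$. So (2) and (3) imply
$$p_t(x)/g_t(x)\ge1-C/t-C|x|^2/t^2.$$
The total variation distance $\int(g_t-p_t)_+\,dx$ is therefore $O(1/t)$.

For the lower bound, take $|\lambda|=1$. On $\mathbb HH^n$,
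$$\mathbb Ee^{i\lambda\cdot\mathbf q_t/\sqrt t}=e^{-1/2}\,\mathbb Ee^{D_t/(2t)}\ge e^{-1/2}\Big(1+\frac{\mathbb ED_1}{2t}\Big).$$
On $\mathbb HP^n$, (16) gives
$$\mathbb Ee^{i\lambda\cdot\mathbf q_t/\sqrt t}=e^{-n}\Big(1+\frac{n+2\Phi'(1)}{4t}+O(t^{-2})\Big),\qquad \Phi'(1)>0.$$
In both cases the characteristic function differs from its limit by at least $c/t$ for large $t$, with $c>0$. The total variation distance is at least half this difference. This completes the proof of Theorem 3. ∎
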